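\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title{A Short Proof of the Oscillation Theorem\\ for Sets of Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(s_1(n)\) count the distinct values of \(n\bmod k\) with
\(1\leq k\leq n/2\), and let \(\Xi\) be the limit of \(s_1(n)/n\).
Baraskar, Gokhale, Jain and Kie\.zun showed by a saddle-point analysis that
\[
  \frac{s_1(n)-\Xi n}{n\exp\{-\alpha\sqrt{\log n\log\log n}\}}
\]
is unbounded both above and below whenever \(\alpha>\sqrt2\). We give a
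short proof that uses no saddle points and no asymptotic formula for any
Taylor coefficient. It rests on the fact that one explicit entire function
is bounded on the positive real axis and grows doubly exponentially along
the line \(\Im z=\pi\). A separate elementary argument shows that the
quotient tends to zero when \(\alpha=\sqrt2\), the case those authors left
open.
\end{abstract}

\section{Introduction}

For an integer \(n\geq1\), write
\[
  S_1(n):=\{n\bmod k:1\leq k\leq\lfloor n/2\rfloor\},
  \qquad s_1(n):=|S_1(n)|;
\]
the numbers \(s_1(n)\) form entry A283190 of~\cite{oeis}. With \(p\) and
\(q\) always denoting primes, set
\[
  V(p):=\prod_{q<p}\Bigl(1-\frac1q\Bigr),\qquad
  v_p:=\frac{V(p)}{p(p+1)},\qquad
  \Xi:=\sum_pv_p,\qquad
  E(n):=s_1(n)-\Xi n.
\]
Baraskar and Vukusic~\cite[Theorem~1 and Problem~1]{BV} obtained the bound
\(E(n)\ll n/(\log n\log\log n)\) and posed the problem of sharpening it.
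Baraskar, Gokhale, Jain and Kie\.zun~\cite{BGJK} found that the right scale
for this problem is
\[
  R_\alpha(n):=n\exp\{-\alpha\sqrt{\log n\log\log n}\}\qquad(n\geq3).
\]
The purpose of this note is to give a simpler proof of their main
result~\cite[Theorem~1.1]{BGJK}.

\begin{theorem}\label{thm:main}
If \(\alpha>\sqrt2\), then
\[
  \limsup_{n\to\infty}\frac{E(n)}{R_\alpha(n)}=\infty
  \qquad\text{and}\qquad
  \liminf_{n\to\infty}\frac{E(n)}{R_\alpha(n)}=-\infty.
\]
\end{theorem}

In the other direction, the fundamental lemma of the sieve is used
in~\cite[Theorem~1.2]{BGJK} to show that \(E(n)\ll R_\alpha(n)\) for
\(\alpha<\sqrt2\), and the case \(\alpha=\sqrt2\) is left as a question.
Section~\ref{sec:endpoint}, which is not needed for Theorem~\ref{thm:main},
recovers this bound by an elementary argument that also reaches the endpoint.

\begin{theorem}\label{thm:endpoint}
As \(n\to\infty\), we have \(E(n)=o(R_{\sqrt2}(n))\).
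\end{theorem}

Hence \(E(n)\ll R_\alpha(n)\) holds precisely when \(\alpha\leq\sqrt2\).

The oscillation of \(E(n)\) is inherited from that of the integers without
small prime factors. Friedlander, Granville, Hildebrand and Maier~\cite{FGHM}
treated the counting function of these integers, and
Hildebrand~\cite{Hildebrand} treated its continuous model, Buchstab's
function. Both works extract the oscillation from a pair of complex saddle
points.

The closest earlier work is~\cite{BGJK}, and we keep its starting point. The
following ideas come from there: differentiating a Mellin transform at the
edge of its half-plane of convergence, splitting it into one term for each
prime, and rescaling these terms by \(\log p\) so that they approach a single
entire function. Our function \(F(z)\) is \(f(-z)\) in the notation of that
paper, and the saddle points found there suggest looking at the line
\(\Im z=\pi\). The approximation itself (Lemma~\ref{lem:approx} below) is a
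variant of \cite[Lemma~6.3]{BGJK} and a weak form of a standard estimate for
partial Euler products~\cite[Lemma~III.5.16]{Tenenbaum}; we prove it directly.

The two proofs differ in how they exploit the limiting function.
In~\cite[Sections~5 and~6]{BGJK}, each high derivative is evaluated
asymptotically. This requires locating the saddle points, bounding the
integrand on the rest of a circle, and following a phase to find indices of
either sign. We instead sum over all indices at once. Then two values of
\(F\) are enough, and both signs come from the identity
\(2\max\{x,0\}=|x|+x\). This use of positivity is in the spirit of the
theorems of Pringsheim and Landau (see~\cite[Lemma~15.1]{MV}). We also leave
the factor \(\zeta\) inside each term of the prime sum, which removes the
M\"obius inversion and the polynomial kernels
of~\cite[Sections~2 and~4]{BGJK}.

\subsection{Overview}

In Sections~\ref{sec:exact} and~\ref{sec:moments} we express the logarithmic
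moments of the error term as sums over primes and normalize them to obtain
real numbers \(c_k\). The proof compares two estimates for
\[
  B_\sigma(r):=\sum_{k\geq0}\max\{\sigma c_k,0\}\,r^k,
  \qquad\sigma\in\{1,-1\}.
\]
Section~\ref{sec:upper} shows that a one-sided bound for \(E(n)\) with
\(\alpha>\sqrt2\) gives
\(B_\sigma(r)\leq\exp\{O(\sqrt r\,\e^{\lambda r})\}\) for the corresponding
sign \(\sigma\) and some \(\lambda<1\).

On the other hand, the \(c_k\) are close in a weighted \(\ell^1\) norm to the
Taylor coefficients \(f_k\) of
\begin{equation}\label{eq:F}
  F(z):=\exp\Bigl\{z-\int_0^z\frac{\e^u-1}{u}\dd u\Bigr\}
  =\sum_{k\geq0}f_kz^k.
\end{equation}
The sum \(\sum f_kr^k\) lies between \(0\) and \(1\), whereas
\(\sum|f_k|r^k\geq\exp\{(1+o(1))\e^r/r\}\). So the positive terms and the
negative terms each carry about half of the second sum, and \(B_\sigma(r)\)
is too large for both signs. This occupies Sections~\ref{sec:limit}
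and~\ref{sec:lower}.

\subsection{Notation and Standard Estimates}

We write \(L_p:=\log p\) and \(x_+:=\max\{x,0\}\), and \([z^k]G\) is the
\(k\)-th Taylor coefficient of \(G\) at the origin. The least prime factor
of \(a\) is \(P^-(a)\), with \(P^-(1):=\infty\). The only facts about the
distribution of primes that we use are Mertens'
estimates~\cite[Theorem~2.7]{MV},
\begin{equation}\label{eq:mertens}
  V(p)\asymp\frac1{L_p},\qquad
  \sum_{q\leq x}\frac1q=\log\log x+O(1)\quad(x\geq2),
\end{equation}
and the prime number theorem~\cite[Theorem~6.9]{MV}: for some \(\nu>0\),
\begin{equation}\label{eq:pnt}
  \vartheta(x):=\sum_{q\leq x}\log q
  =x+O\bigl(x\e^{-\nu\sqrt{\log x}}\bigr)\qquad(x\geq1).
\end{equation}

\section{An Exact Formula for the Laplace Transform}\label{sec:exact}

We start from the least-prime decomposition of~\cite{BV}, in a form valid for
real arguments. Put
\[
  N_p(x):=\#\{a\geq1:pa\leq x<(p+1)a,\ P^-(a)\geq p\}.
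\]

\begin{lemma}\label{lem:count}
For real \(x\geq1\), we have \(s_1(\lfloor x\rfloor)=\sum_pN_p(x)\).
\end{lemma}

\begin{proof}
Let \(n=\lfloor x\rfloor\) and \(1\leq m\leq n\). The condition \(k\leq n/2\)
says that \(\lfloor n/k\rfloor\geq2\). Hence \(n-m\in S_1(n)\) if and only if
\(m\) has a divisor \(k\) with \(n-m<k<m\). This excludes \(m=1\). Each
\(m\geq2\) is uniquely of the form \(pa\) with \(P^-(a)\geq p\), and its
largest proper divisor is then \(a\). So \(s_1(n)\) counts the pairs
\((p,a)\) with \(P^-(a)\geq p\) and \(pa\leq n<(p+1)a\). Both bounds are
integers, so \(n\) may be replaced by \(x\).
\end{proof}

Define
\[
  h(t):=\e^{-t}s_1(\lfloor\e^t\rfloor)-\Xi\qquad(t\geq0),
\]
which is a bounded function, and
\begin{equation}\label{eq:Ap}
  A_p(w):=-w\zeta(1-w)\prod_{q<p}(1-q^{w-1})\int_p^{p+1}x^{w-2}\dd x,
  \qquad
  U_p(w):=\frac{v_p-A_p(w)}{w}.
\end{equation}
The function \(-w\zeta(1-w)\) is entire and equals \(1\) at \(w=0\). Thus
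\(A_p(0)=v_p\), and both \(A_p\) and \(U_p\) are entire. For \(\Re w<0\),
\[
  \int_1^\infty N_p(x)x^{w-2}\dd x
  =\sum_{P^-(a)\geq p}a^{w-1}\int_p^{p+1}x^{w-2}\dd x
  =-\frac{A_p(w)}w.
\]
We may sum over \(p\) under the integral sign, since \(N_p\geq0\) and
\(\sum_pN_p(x)\leq x\). By Lemma~\ref{lem:count},
\begin{equation}\label{eq:laplace}
  \int_0^\infty h(t)\e^{wt}\dd t
  =\sum_p\int_1^\infty\bigl(N_p(x)-v_px\bigr)x^{w-2}\dd x
  =\sum_pU_p(w)\qquad(\Re w<0).
\end{equation}

\section{Prime-Sum Representation of the Moments}\label{sec:moments}

For \(k\geq0\), define the real numbers
\[
  b_k:=\sum_p[w^k]A_p,\qquad
  W_k:=\sum_pv_pL_p^k,\qquad
  c_k:=\frac{b_k}{W_k}.
\]
Note that \(b_0=W_0=\Xi\). The next lemma identifies the other \(b_k\) with
moments of \(h\).

\begin{lemma}\label{lem:moments}
For \(k\geq1\), the series defining \(b_k\) converges absolutely, and
\[
  b_k=-\frac1{(k-1)!}\lim_{w\uparrow0}\int_0^\infty h(t)t^{k-1}\e^{wt}\dd t.
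\]
\end{lemma}

\begin{proof}
On the circle \(|w+1|=1+1/L_p\) we have \(1/L_p\leq|w|\leq4\) and
\(\Re w\leq1/L_p\). There, by \eqref{eq:Ap} and \eqref{eq:mertens},
\[
  A_p(w)\ll\frac1{p^2}\prod_{q<p}\Bigl(1+\frac\e q\Bigr)\ll\frac{L_p^3}{p^2},
  \qquad\text{and so}\qquad
  U_p(w)\ll\frac{L_p^4}{p^2}.
\]
By the maximum principle, the last bound also holds inside the circle. Hence
\eqref{eq:laplace} may be differentiated term by term in \(|w+1|<1\), and
Cauchy's estimate with radius \(1/L_p\) gives
\(U_p^{(k-1)}(w)\ll_kL_p^{k+3}/p^2\) for \(-1\leq w\leq0\). This is summable
over \(p\), so the limit in the statement equals \(\sum_pU_p^{(k-1)}(0)\).
Finally, \(U_p^{(k-1)}(0)=-(k-1)!\,[w^k]A_p\).
\end{proof}

For the normalizing factors, a crude lower bound is enough.

\begin{lemma}\label{lem:weights}
For \(k\geq0\), we have \(W_k\gg k!/(k+1)^3\).
\end{lemma}

\begin{proof}
Since \(W_k>0\), we may assume that \(k\) is large. There are
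\(\gg\e^k/k\) primes in \((\e^k,\e^{k+1}]\), and each has
\(v_pL_p^k\gg k^{k-1}\e^{-2k}\) by \eqref{eq:mertens}. Thus
\(W_k\gg k^{k-2}\e^{-k}\gg k!/k^3\).
\end{proof}

Recall that \(B_\sigma(r)=\sum_{k\geq0}(\sigma c_k)_+r^k\).
Theorem~\ref{thm:main} reduces to the following two statements, which are
proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{proposition}\label{prop:upper}
Let \(\alpha>\sqrt2\) and \(\sigma\in\{1,-1\}\), and suppose that
\(\sigma E(n)/R_\alpha(n)\) is bounded below. Then there is a \(\lambda<1\)
such that
\[
  B_\sigma(r)\leq\exp\{O(\sqrt r\,\e^{\lambda r})\}\qquad(r\geq1).
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
For each \(\sigma\in\{1,-1\}\) and all sufficiently large \(r\),
\[
  B_\sigma(r)\geq\exp\{\e^r/(2r)\}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Propositions~\ref{prop:upper} and~\ref{prop:lower}]
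The two bounds are incompatible for large \(r\). Hence, when
\(\alpha>\sqrt2\), neither \(E(n)/R_\alpha(n)\) nor \(-E(n)/R_\alpha(n)\) is
bounded below.
\end{proof}

\section{Upper Bound on \texorpdfstring{\(B_\sigma(r)\)}{B(r)}}\label{sec:upper}

In this section, implied constants may depend on everything except \(k\),
\(r\) and \(t\).

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix \(\beta\in(\sqrt2,\alpha)\). Because \(\beta>\sqrt2\), we can choose
\(\kappa>1\) and \(0<\lambda<1\) with
\begin{equation}\label{eq:parameters}
  \beta\sqrt{2\lambda}>2\kappa.
\end{equation}
The function \(h\) is bounded, and
\(h(t)=\e^{-t}E(\lfloor\e^t\rfloor)+O(\e^{-t})\). Since \(\beta<\alpha\), the
hypothesis therefore gives a constant \(C>0\) such that
\[
  -\sigma h(t)\leq Cg(t)\quad(t\geq0),
  \qquad g(t):=\exp\{-\beta\sqrt{t\log(1+t)}\}.
\]
By Lemmas~\ref{lem:moments} and~\ref{lem:weights}, for \(k\geq1\),
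\[
  (\sigma c_k)_+
  \leq\frac{C}{(k-1)!\,W_k}\int_0^\infty g(t)t^{k-1}\dd t
  \ll\frac{k^2}{(k-1)!^2}\int_0^\infty g(t)t^{k-1}\dd t.
\]
Moreover,
\[
  \sum_{k\geq1}\frac{k^2(rt)^{k-1}}{(k-1)!^2}
  \ll\sum_{j\geq0}\biggl(\frac{(\kappa\sqrt{rt})^j}{j!}\biggr)^2
  \leq\e^{2\kappa\sqrt{rt}}.
\]
Consequently,
\[
  B_\sigma(r)\ll1+r\int_0^\infty
  \exp\bigl\{2\kappa\sqrt{rt}-\beta\sqrt{t\log(1+t)}\bigr\}\dd t.
\]
Split the integral at \(T:=\e^{2\lambda r}\). For \(t\geq T\) the exponent is
at most \(-(\beta\sqrt{2\lambda}-2\kappa)\sqrt{rt}\), so this range
contributes \(O(1)\) by \eqref{eq:parameters}. The range \(t\leq T\)
contributes at most
\(T\e^{2\kappa\sqrt{rT}}=\exp\{O(\sqrt r\,\e^{\lambda r})\}\).
\end{proof}

\section{The Limiting Function}\label{sec:limit}

We need two facts about the function \(F\) in \eqref{eq:F}. The first is that
its Taylor series has a great deal of cancellation on the positive real axis.
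Put
\[
  \|F\|_r:=\sum_{k\geq0}|f_k|r^k.
\]

\begin{lemma}\label{lem:F}
We have \(0<F(r)\leq1\) for \(r\geq0\), and
\(\|F\|_r\geq\exp\{(1+o(1))\e^r/r\}\) as \(r\to\infty\).
\end{lemma}

\begin{proof}
The first assertion follows from \(\e^u-1\geq u\). For real \(x\) we have
\(\e^{x+i\pi}=-\e^x\), so
\[
  \frac{\mathrm d}{\mathrm dx}\log|F(x+i\pi)|
  =1+\Re\frac{\e^x+1}{x+i\pi}\sim\frac{\e^x}x\qquad(x\to\infty).
\]
Integrating gives \(\log|F(x+i\pi)|\sim\e^x/x\). Now take
\(x=\sqrt{r^2-\pi^2}=r+o(1)\), for which \(|F(x+i\pi)|\leq\|F\|_r\).
\end{proof}

The second fact is that \(F\) approximates the rescaled functions \(A_p\). As
\(F\) has no zeros, we can define entire functions \(\varepsilon_p\) by
\begin{equation}\label{eq:eps}
  A_p(z/L_p)=v_pF(z)\bigl(1+\varepsilon_p(z)\bigr).
\end{equation}

\begin{lemma}\label{lem:approx}
Uniformly for all primes \(p\) and all \(|z|\leq L_p^{1/3}/6\), we have
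\(\varepsilon_p(z)\ll|z|/L_p\).
\end{lemma}

\begin{proof}
Put \(w=z/L_p\), so that \(|w|\leq L_p^{-2/3}/6<1/4\). Two of the three
factors of \(A_p(w)\) are immediate:
\[
  -w\zeta(1-w)=1+O(|w|),\qquad
  \int_p^{p+1}x^{w-2}\dd x=\frac{\e^z}{p(p+1)}\bigl(1+O(|w|)\bigr).
\]
Let \(\Pi(w):=\prod_{q<p}(1-q^{w-1})\) be the third. Since
\(|q^{w-1}|\leq q^{-3/4}\),
\[
  -\frac{\Pi'(w)}{\Pi(w)}
  =\sum_{q\leq p}q^{w-1}\log q+O(1)
  =\frac{p^w-1}{w}+\int_1^px^{w-1}\dd\bigl(\vartheta(x)-x\bigr)+O(1).
\]
For \(1\leq x\leq p\) we have \(|x^w|\leq\exp\{(\log x)^{1/3}\}\). The
function \(\exp\{y^{1/3}-\nu\sqrt y\}\) is bounded and integrable on
\([0,\infty)\), so integration by parts and \eqref{eq:pnt} show that the last
integral is \(O(1)\). Integrating along the segment from \(0\) to \(w\) now
yields
\[
  \Pi(w)=V(p)\exp\Bigl\{-\int_0^z\frac{\e^u-1}u\dd u+O(|w|)\Bigr\}.
\]
The product of the three factors is therefore \(v_pF(z)(1+O(|w|))\).
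\end{proof}

\section{Lower Bound on \texorpdfstring{\(B_\sigma(r)\)}{B(r)}}\label{sec:lower}

The error in Lemma~\ref{lem:approx} is multiplicative. This lets us compare
the sequences \((c_k)\) and \((f_k)\) in norm without knowing the size of any
individual \(f_k\).

\begin{lemma}\label{lem:norm}
As \(r\to\infty\), we have \(\sum_{k\geq0}|c_k-f_k|r^k=o(\|F\|_r)\).
\end{lemma}

\begin{proof}
Put \(\delta_{p,k}:=[z^k](F\varepsilon_p)\). By \eqref{eq:eps}, we have
\([w^k]A_p=v_pL_p^k(f_k+\delta_{p,k})\), and hence
\begin{equation}\label{eq:average}
  \sum_{k\geq0}|c_k-f_k|r^k
  \leq\sum_{k\geq0}r^k\sum_p\frac{v_pL_p^k}{W_k}\,|\delta_{p,k}|.
\end{equation}
For each \(k\), the weights \(v_pL_p^k/W_k\) are positive and sum to \(1\).

Suppose that \(L_p\geq r^4\) and that \(r\) is large.
Lemma~\ref{lem:approx} gives \(\varepsilon_p(z)\ll r^{-3}\) on \(|z|=2r\), so
\([z^j]\varepsilon_p\ll r^{-3}(2r)^{-j}\) by Cauchy's estimate. Therefore
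\[
  |\delta_{p,k}|r^k\ll r^{-3}\sum_{j=0}^k2^{-j}|f_{k-j}|r^{k-j}.
\]
The right-hand side does not depend on \(p\), and its sum over \(k\) is
\(2r^{-3}\|F\|_r\). These primes thus contribute \(O(r^{-3}\|F\|_r)\) to
\eqref{eq:average}.

For \(L_p<r^4\) we use the circle \(|z|=1/10\), which lies in the range of
Lemma~\ref{lem:approx} for every prime. On it \(F\varepsilon_p\ll1\), so
\(\delta_{p,k}\ll10^k\). By Lemma~\ref{lem:weights}, these primes contribute
\[
  \ll\Xi\sum_{k\geq0}\frac{(10r^5)^k}{W_k}
  \ll\sum_{k\geq0}\frac{(k+1)^3(10r^5)^k}{k!}
  \leq\e^{80r^5},
\]
which is \(o(\|F\|_r)\) by Lemma~\ref{lem:F}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We have \(|x_+-y_+|\leq|x-y|\) and \(2x_+=|x|+x\) for real \(x,y\). Hence
Lemma~\ref{lem:norm} gives
\[
  B_\sigma(r)=\sum_{k\geq0}(\sigma f_k)_+r^k+o(\|F\|_r)
  =\frac{\|F\|_r+\sigma F(r)}2+o(\|F\|_r).
\]
The proposition now follows from the two assertions of Lemma~\ref{lem:F}.
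\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{The Error Term at the Endpoint}\label{sec:endpoint}

As in~\cite[Section~7]{BGJK}, we sieve one interval for each prime and finish
with the arithmetic--geometric mean inequality. In place of the fundamental
lemma we use two familiar devices, a truncation of Legendre's formula and
Rankin's trick.

\begin{lemma}\label{lem:sieve}
Let \(I\subset(0,\infty)\) be an interval of length \(H\geq1\), and let
\(0<\eta\leq1\). Then, with an absolute implied constant,
\[
  \#\{a\in I\cap\mathbb Z:P^-(a)\geq p\}
  =HV(p)+O\Bigl(p^\eta H^{1-\eta}\prod_{q<p}(1+q^{\eta-1})\Bigr).
\]
\end{lemma}

\begin{proof}
Let \(\mathcal P:=\prod_{q<p}q\) and \(m:=\gcd(a,\mathcal P)\). We claim that
\[
  \Bigl|\1_{m=1}-\sum_{d\mid m,\ d\leq H}\mu(d)\Bigr|
  \leq\#\{d\mid m:H/p<d\leq H\}.
\]
This is clear for \(m=1\). Otherwise fix a prime \(q\mid m\) and pair each
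\(d\mid m/q\) with \(dq\); the pair contributes zero unless \(d\leq H<dq\).

Now sum over \(a\in I\). The interval contains \(H/d+O(1)\) multiples of
\(d\), and \(V(p)=\sum_{d\mid\mathcal P}\mu(d)/d\). So the count differs from
\(HV(p)\) by
\[
  \ll\sum_{d\mid\mathcal P,\ d\leq H}1
    +\sum_{d\mid\mathcal P,\ d>H/p}\frac Hd
  \leq2p^\eta\sum_{d\mid\mathcal P}\Bigl(\frac Hd\Bigr)^{1-\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
Let \(n\) be large, and put \(t:=\log n\) and \(\xi:=\frac12\log(t\log t)\).
By Lemma~\ref{lem:count},
\[
  E(n)=\sum_p\bigl(N_p(n)-v_pn\bigr).
\]
If \(p(p+1)>n\), then any \(a\) counted by \(N_p(n)\) is at most \(p\), so it
equals \(1\) or \(p\). This forces \(p=n\) or \(p=\lfloor\sqrt n\rfloor\).
Since \(v_p\leq p^{-2}\), these primes contribute \(O(\sqrt n)\) in total.

For the other primes, apply Lemma~\ref{lem:sieve} to \(I=(n/(p+1),n/p]\),
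for which \(1\leq H\leq n/p^2\) and \(HV(p)=v_pn\). When \(L_p\leq\xi\), take
\(\eta=1\). Each error is then \(O(p2^p)\), and their sum is at most
\(\exp\{O(\e^\xi)\}\ll\sqrt n\).

When \(L_p>\xi\), take \(\eta=\xi/L_p\), so that \(p^\eta=\e^\xi\). Splitting
at \(\sqrt p\), and using \eqref{eq:mertens} and partial summation with
\(\vartheta(x)\ll x\), we find
\[
  \sum_{q<p}q^{\eta-1}
  \leq\e^{\xi/2}\sum_{q\leq\sqrt p}\frac1q
     +\frac2{L_p}\sum_{q\leq p}q^{\eta-1}\log q
  \ll\e^{\xi/2}\log t+\frac{\e^\xi}\xi
  \ll\sqrt{\frac t{\log t}}.
\]
Also,
\[
  p^\eta H^{1-\eta}
  \leq\frac np\exp\Bigl\{3\xi-L_p-\frac{\xi t}{L_p}\Bigr\}
  \leq\frac np\exp\bigl\{3\xi-2\sqrt{\xi t}\bigr\}.
\]
Since \(\sum_{p\leq n}1/p\ll\log t\), the three ranges together give
\[
  |E(n)|\leq n\exp\Bigl\{-\sqrt{2t(\log t+\log\log t)}
  +O\Bigl(\sqrt{t/\log t}\Bigr)\Bigr\}.
\]
The theorem follows, because
\[
  \sqrt{2t(\log t+\log\log t)}-\sqrt{2t\log t}
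  \asymp\sqrt{t/\log t}\,\log\log t.\qedhere
\]
\end{proof}

\end{document}
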